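\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Two-convex hypersurfaces in hyperk\"ahler 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface in a hyperk\"ahler $4$-manifold inherits a triple of closed $2$-forms. Such a triple is mean convex in the sense of Donaldson exactly when the hypersurface is two-convex, that is, strictly pseudoconvex for all the parallel complex structures at once. We prove that every closed oriented $3$-manifold carries a mean convex triple, with prescribed spin structure and prescribed cohomology classes. As a consequence, every closed oriented $3$-manifold is a two-convex hypersurface in a hyperk\"ahler $4$-manifold, and also in anti-self-dual Einstein manifolds of both signs. The hypersurface can be taken as close to convex as one wishes. This is sharp, since in the hyperk\"ahler case convexity forces positive scalar curvature.
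\end{abstract}

\maketitle

\section{Introduction}

This paper determines which $3$-manifolds carry mean convex boundary data for hyperk\"ahler metrics. Let $X$ be a hyperk\"ahler $4$-manifold with K\"ahler forms $(\omega_1,\omega_2,\omega_3)$, and let $r$ be the signed distance to an oriented hypersurface $Y$. Along $Y$ one can write
$$\omega_i = dr\wedge\eta_i+\eta_j\wedge\eta_k \, ,$$
where $(\eta_1,\eta_2,\eta_3)$ is an orthonormal coframe of $Y$ and $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The restrictions of the $\omega_i$ are closed, which leads to the following notion.

\begin{defi}
Let $\eta=(\eta_1,\eta_2,\eta_3)$ be a positively oriented coframe on an oriented $3$-manifold $Y$, and put $\gamma_i=\eta_j\wedge\eta_k$. The coframe is closed if $d\gamma_i=0$ for $i=1,2,3$.
\end{defi}

The triple $\gamma$ determines $\eta$, and is called a closed framing in the literature. By a theorem which goes back to Cartan, every real analytic closed coframe comes from a hypersurface in a hyperk\"ahler manifold, see Bryant \cite{Bry10}.

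Define a matrix valued function $S$ on $Y$ by
$$ d\eta_i=\sum_j S_{ij}\gamma_j \, . $$
One has $d\gamma_k=(S_{ij}-S_{ji})\,\eta_1\wedge\eta_2\wedge\eta_3$, so the coframe is closed iff $S$ is symmetric. For a hypersurface, the shape operator is $A=\frac12(\tr S)\,Id-S$. For any closed coframe we therefore call the eigenvalues $\lambda_1\leq\lambda_2\leq\lambda_3$ of this matrix the principal curvatures. The eigenvalues of $S$ are the sums $\lambda_i+\lambda_j$ with $i\neq j$.

\begin{defi}
A closed coframe is mean convex if $S$ is positive definite, that is, if $\lambda_1+\lambda_2>0$.
\end{defi}

The name comes from Donaldson's work on $G_2$-manifolds with boundary \cite{Don18a,Don18b}: this is what his mean convexity condition becomes for torus invariant structures on $Y\times T^3$. It is much stronger than positivity of the mean curvature of $Y$. In Riemannian terms it says that $Y$ is two-convex. In complex terms, the Levi form of $Y$ for the complex structure $\sum x_iI_i$ is $\sum S_{ij}x_ix_j$, so $Y$ is strictly pseudoconvex for the whole $2$-sphere of complex structures. The problem of filling in a closed coframe has been studied by Fine, Lotay and Singer \cite{FLS17}, Donaldson \cite{Don18b} and Liu \cite{Liu24}, and positivity assumptions on the boundary play an important part in these works.

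Which manifolds carry mean convex data? The neighbouring results suggest that there should be few of them. A closed two-convex hypersurface of the flat space $\R^4$ is a sphere or a connected sum of copies of $S^1\times S^2$, by Huisken and Sinestrari \cite{HS09}. In any hyperk\"ahler manifold, the Gauss equation gives for the scalar curvature of $Y$
\begin{equation}\label{gauss}
\operatorname{scal}_Y=2(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3)\, .
\end{equation}
Hence a two-convex hypersurface with $\lambda_1\geq0$ has positive scalar curvature, and cannot be aspherical if it is closed \cite{GL83}. Finally, a mean convex coframe is in particular a contact sphere in the sense of Geiges and Gonzalo: each nontrivial constant linear combination of the $\eta_i$ is a contact form. Their examples of contact spheres live on connected sums of left quotients of $SU(2)$ and of copies of $S^1\times S^2$, see \cite{GG97,GG09}. Being a contact sphere is an open condition, while a mean convex coframe must also satisfy the differential equations $d\gamma_i=0$. To our knowledge, it was not known whether the $3$-torus has a mean convex coframe.

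We show that there is no obstruction. A coframe has two primary invariants, the spin structure that it defines and, if it is closed, the classes $[\gamma_i]$. Both can be prescribed.

\begin{thm}\label{main}
Let $Y$ be a closed connected oriented $3$-manifold. Fix a spin structure on $Y$, three classes $\kappa_i\in H^2(Y,\R)$ and a number $\delta>0$. Then $Y$ carries a real analytic mean convex closed coframe which induces the given spin structure, has $[\gamma_i]=\kappa_i$, and satisfies
\begin{equation}\label{pinch}
\lambda_1+\lambda_2>0\, ,\qquad |\lambda_1|<\delta\lambda_3\, ,\qquad |\lambda_2|<\delta\lambda_3 \, .
\end{equation}
\end{thm}

The geometric form of this result is the following.

\begin{cor}\label{hk}
Let $Y$ be a closed connected oriented $3$-manifold and let $\delta>0$. There is a hyperk\"ahler metric on $Y\times\,]-a,a[$, for some $a>0$, such that the principal curvatures of $Y\times\{0\}$ satisfy \eqref{pinch}. There are also anti-self-dual Einstein metrics with this property, both of positive and of negative scalar curvature.
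\end{cor}

In particular $\lambda_1>-\delta\lambda_3$. By \eqref{gauss} this cannot be improved to $\lambda_1\geq0$ in the hyperk\"ahler case. So convexity restricts the topology, but an arbitrarily small relaxation of it does not.

The theorem also shows that mean convexity alone does not make the boundary problem solvable, even in its weakest form. Recall that a hypersymplectic structure on an oriented $4$-manifold is a triple of closed $2$-forms such that the matrix $(\omega_i\wedge\omega_j)$ is everywhere positive definite.

\begin{cor}\label{nofill}
There is a real analytic mean convex closed coframe on a homology $3$-sphere $Y$ such that $\gamma$ does not extend to a hypersymplectic structure on any compact $4$-manifold with oriented boundary $Y$.
\end{cor}

Here is the plan of the proof. Section 2 introduces flat coframes, for which $\eta_3$ is the differential of a circle valued function $\varphi$. Their matrix $S$ has a zero eigenvalue, and the two other eigenvalues can be made positive by rotating $(\eta_1,\eta_2)$ quickly as $\varphi$ increases.

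In section 3, we construct such a coframe on the complement of the binding of an open book. The fast rotation makes it turn too many times around the binding. The main step is to repair this, by replacing each binding component by a cable with mixed orientations.

In section 4, the coframe is made mean convex and is extended across the binding. The form $\eta_3$ is perturbed as in the construction of contact forms by Thurston and Winkelnkemper \cite{TW75}, but this must be done without destroying the equations $d\gamma_i=0$. Section 5 deals with the spin structure and the cohomology classes, and completes the proofs.

\section{Closed coframes}

\subsection{Complex notation}
We write a coframe as a pair $(\theta,\alpha)$, with $\theta=\eta_1+i\eta_2$ and $\alpha=\eta_3$. Then
$$\gamma_1+i\gamma_2=i\,\alpha\wedge\theta\, ,\qquad \gamma_3=\tfrac i2\,\theta\wedge\bar\theta\, .$$
We denote by $S'$ the upper left $2\times2$ block of $S$. We will use three elementary facts.

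First, in coordinates the map $\eta\mapsto\gamma$ is the cofactor map. It is a diffeomorphism from the positively oriented coframes of a tangent space onto an open set of triples of $2$-forms. Thus, on a compact manifold, any triple of closed $2$-forms which is $C^1$-close to $\gamma$ comes from a unique closed coframe, whose matrix is $C^0$-close to $S$.

Second, if $c$ is a nonzero real constant and $K$ is a function, then
\begin{equation}\label{sasaki}
d\theta=ic\,\alpha\wedge\theta\ \text{ and }\ d\alpha=K\gamma_3\quad\Longrightarrow\quad S=\diag(c,c,K)\, .
\end{equation}
In particular such a coframe is closed.

Third, if $(\theta,\alpha)$ is closed and $\rho>0$ is a constant, then $(\rho\theta,\alpha)$ is closed. This operation does not change $S'$, divides $S_{13}$ and $S_{23}$ by $\rho$, and divides $S_{33}$ by $\rho^2$.

\subsection{Flat coframes}
Let $U$ be an oriented $3$-manifold with a submersion $\varphi:U\to\R/2\pi\Z$. The level surfaces of $\varphi$ are called pages.

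\begin{defi}
A complex $1$-form $\theta$ on $U$ is flat if $(\theta,d\varphi)$ is a closed coframe. It is $\delta$-positive if moreover $S'$ is positive definite and the ratio of its largest to its smallest eigenvalue is less than $1+\delta$ at every point.
\end{defi}

The closedness conditions are $d\varphi\wedge d\theta=0$ and $d(\theta\wedge\bar\theta)=0$. The first says that $\theta$ is closed on each page. It is then a nowhere vanishing holomorphic $1$-form for a unique complex structure on the page. Since $d\alpha=0$ and $S$ is symmetric, we have $S=\diag(S',0)$.

\begin{lm}\label{rotate}
If $\theta$ is flat and $N\in\Z$, then $e^{iN\varphi}\theta$ is flat, and its block $S'$ is conjugate by a rotation to $N\,Id+S'(\theta)$.
\end{lm}

\begin{proof}
This follows from $d(e^{iN\varphi}\theta)=N\,i\,d\varphi\wedge e^{iN\varphi}\theta+e^{iN\varphi}d\theta$.
\end{proof}

\subsection{The model ends}
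Let $w=t+iv\in\C/2\pi i\Z$, and orient the space of pairs $(w,\varphi)$ by $dt\wedge dv\wedge d\varphi$. Given integers $k,m$ and a real function $s(t)$, we put
$$\theta_{k,m,s}=e^{kw+im\varphi}\,(dw-is\,d\varphi)\, ,\qquad \beta=dv-s\,d\varphi\, ,\qquad c=ks+m\, .$$

\begin{lm}\label{model}
The form $\theta_{k,m,s}$ is flat, and the eigenvalues of $S'$ are $c$ and $c+s'$. If $s$ is constant, then $d\theta_{k,m,s}=ic\,d\varphi\wedge\theta_{k,m,s}$.
\end{lm}

\begin{proof}
Put $\chi=kv+m\varphi$, so that $\theta_{k,m,s}=e^{kt+i\chi}(dt+i\beta)$. We have $d\chi=k\beta+c\,d\varphi$ and $d\beta=s'\,d\varphi\wedge dt$. Therefore
$$d\theta_{k,m,s}=e^{kt+i\chi}\;i\,d\varphi\wedge\big((c+s')\,dt+ic\,\beta\big)\, .$$
This shows that $S$ is symmetric, and that $S'$ is conjugate to $\diag(c,c+s')$ by the rotation of angle $\chi$.
\end{proof}

\begin{rem}\label{twist}
Let $s_0,s_1$ be constants with $ks_0+m>0$ and $ks_1+m>0$. Then $c>0$ for all intermediate values of $s$. Taking $|s'|$ small, we can pass from $\theta_{k,m,s_0}$ to $\theta_{k,m,s_1}$ by a $\delta$-positive flat form, on a sufficiently long interval of values of $t$.
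\end{rem}

For $p\in\Z$, the change of coordinate $w'=w-ip\varphi$ gives
\begin{equation}\label{change}
\theta_{k,m,s}(w,\varphi)=\theta_{k,\,m+kp,\,s-p}(w',\varphi)\, .
\end{equation}

An end of $U$ will mean a closed subset identified with $\{t\leq t_0\}$, compatibly with $\varphi$ and with the orientations. To fill the end is to perform the Dehn filling in which the circles $w=const$ bound discs. This depends on the coordinate $w$.

\begin{defi}\label{adm}
An end is admissible for $\theta$ if on it
$$\theta=g\,\theta_{k,1,-b}\, ,\qquad\text{with constants } b>0 \text{ and } c=1-kb>0\, ,$$
where either $g=1$, or $b=1$ and $g$ is a holomorphic function of $y=e^{w+i\varphi}$ without zeros on the disc $|y|\leq e^{t_0}$.
\end{defi}

In both cases $dg\wedge\theta=0$, so $d\theta=ic\,d\varphi\wedge\theta$ on an admissible end. The essential requirement in the definition is $m=1$.

\section{Flat coframes on open books}

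From now on $Y$ and $\delta$ are fixed. The aim of this section is the following statement.

\begin{prop}\label{flat}
There are a $3$-manifold $U$, a fibration $\varphi:U\to\R/2\pi\Z$ with connected pages and a $\delta$-positive flat form $\theta$ on $U$ with the following properties. The manifold $U$ is the union of a compact set and of finitely many disjoint admissible ends, and the oriented manifold obtained by filling these ends is $Y$.
\end{prop}

\subsection{Surgery on a pure braid}\label{surgery}
We use the following form of the theorem of Lickorish and Wallace (\cite{Lic62}, see also \cite[\S2]{Etn06}): every closed connected oriented $3$-manifold is obtained from $S^3$ by integral surgery on the closure of a pure braid.

Identify the complement of the braid axis with $\C\times\R/2\pi\Z$, with coordinates $(z,\varphi)$. The strands are $z=z_j(\varphi)$ for $1\leq j\leq l$. After a small isotopy, the $z_j$ are trigonometric polynomials. The manifold $Y$ is obtained from
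$$U_0=\{(z,\varphi)\, ,\ z\neq z_j(\varphi)\text{ for all }j\}$$
by Dehn fillings. Near the strand $j$, the curve which bounds a disc is $z=z_j(\varphi)+\epsilon e^{ip_j\varphi}$, for some integer $p_j$. Near the axis it is $z=const$.

For $i\neq j$, let $\ell_{ij}$ be the winding number of $z_i-z_j$, and put $\ell_{jj}=p_j$. Let $\mu_j$ be a small positive loop around $z_j$ in a page, and let $\mu_\infty$ be a small positive loop around $\infty$. The group $H_1(Y,\Z)$ is generated by $\mu_1,\dots,\mu_l$, with relations $\sum_i\ell_{ij}\mu_i=0$. Moreover
\begin{equation}\label{sum}
\mu_1+\cdots+\mu_l+\mu_\infty=0\, .
\end{equation}

Over $\Z/2$, the diagonal of a symmetric matrix belongs to its image. We can therefore choose $e_1,\dots,e_l\in\{0,1\}$ such that
\begin{equation}\label{char}
\sum_i\ell_{ij}e_i\equiv\ell_{jj}\pmod 2\qquad\text{for all }j\, .
\end{equation}
This is a characteristic sublink, as in \cite{Kap79}.

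\subsection{A flat form outside the braid}\label{bulk}
Put
$$u(z,\varphi)=\int_0^z\prod_j\big(\xi-z_j(\varphi)\big)^{e_j}\,d\xi\, ,\qquad u_j(\varphi)=u(z_j(\varphi),\varphi)\, .$$
On each page of $U_0$, the holomorphic form $du$ has no zero.

Near the strand $j$, let $k_j=1+e_j$ and write $u-u_j=(z-z_j)^{k_j}G_j(z,\varphi)$. The function $G_j$ does not vanish, and its winding number along the strand is $n_j=\sum_{i\neq j}\ell_{ij}e_i$. Hence $k_jG_je^{-in_j\varphi}$ has a smooth root of order $k_j$, and we define a coordinate $w$ by
$$e^w=(z-z_j)\,e^{-ip_j\varphi}\,\big(k_jG_je^{-in_j\varphi}\big)^{1/k_j}\, .$$
The circles $w=const$ are isotopic to the surgery curves, and
\begin{equation}\label{uj}
u=u_j(\varphi)+\frac1{k_j}\,e^{k_jw+im_j\varphi}\, ,\qquad m_j=n_j+k_jp_j\, .
\end{equation}
We have $m_j=\sum_i\ell_{ij}e_i+\ell_{jj}$, which is even by \eqref{char}.

Near the axis, $u$ is a polynomial in $z$ of degree $1+\sum e_j$ with constant leading coefficient. So \eqref{uj} also holds for $j=\infty$, with
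$$k_\infty=-1-\textstyle\sum e_j\, ,\qquad m_\infty=0\, ,\qquad u_\infty=0\, ,$$
in a coordinate such that $e^{-w}$ is asymptotic to a constant multiple of $z$. Thus $U_0$ has $l+1$ ends $\{t\leq t_0\}$, and filling them gives $Y$. Note that no $k_j$ is zero.

\begin{lm}\label{moser}
There is a flat form $\theta_0$ on $U_0$ which restricts to $du$ on each page and is equal to $\theta_{k_j,m_j,0}$ on the end $j$.
\end{lm}

\begin{proof}
We use Moser's argument. Give each page the area form $\frac i2du\wedge d\bar u$. By Stokes' theorem and \eqref{uj}, the area of a page with its ends removed is $-\sum_j\pi e^{2k_jt_0}/k_j$, where the sum includes $j=\infty$. This does not depend on $\varphi$.

Take a vector field $R$ with $d\varphi(R)=1$, equal to $\partial_\varphi$ in the coordinates $(w,\varphi)$ on a neighbourhood of each end. The derivative of the area forms along $R$ has support away from the ends, and has integral zero on each page. It has therefore a primitive on each page with support away from the ends, which can be chosen smooth in $\varphi$. After adding to $R$ the corresponding vector field tangent to the pages, the flow of $R$ preserves the area forms.

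Let $\theta_0$ be the $1$-form which is equal to $du$ on the pages and vanishes on $R$. It is closed on the pages. The $2$-form $\theta_0\wedge\bar\theta_0$ is invariant under $R$ and has $R$ in its kernel, so it is closed. On the ends, $\theta_0=e^{k_jw+im_j\varphi}dw$.
\end{proof}

The block $S'(\theta_0)$ is bounded. By lemma \ref{rotate}, the form
$$\theta=e^{iN\varphi}\theta_0$$
is flat and $\delta$-positive for $N$ large. On the end $j$ it is $\theta_{k_j,m_j+N,0}$. We fix an odd integer $N$ for which this holds, and which is so large that for all $j$
\begin{equation}\label{Nlarge}
m_j+N>2|k_j|+1\qquad\text{and}\qquad\int_0^{2\pi}e^{iN\varphi}u_j(\varphi)\,d\varphi=0\, .
\end{equation}
The second condition can be met because $u_j$ is a trigonometric polynomial. It will be used only in section 5.

\subsection{Cabling the ends}\label{cable}
The ends are not admissible, since $m_j+N\neq1$. We now modify each of them. Fix $j$, and write $k=k_j$ and $m=m_j+N$. The integer $m$ is odd, and we put
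$$m=2q+1\, ,\qquad n=2q+k\, .$$
By \eqref{Nlarge} we have $q>|k|>0$, and so $n>q\geq2$.

Since $m>0$ and $m+k=n+1>0$, remark \ref{twist} allows us to change $s$ from $0$ to $1$ as $t$ decreases. Put $w'=w-i\varphi$. By \eqref{change}, for $t$ less than some $t_1$ we now have
\begin{equation}\label{outer}
\theta=e^{i(n+1)\varphi}\,e^{kw'}dw'\, .
\end{equation}

Consider on a second copy of $\C$ the meromorphic form
$$\zeta=\frac{z^{n-1}\,(z^q-1)^{n-1}}{(z^q-2)^{n+1}}\,dz\, .$$
It has $q+1$ zeros of order $n-1$ and $q$ poles of order $n+1$ in $\C$. Its expansion at infinity is
$$\zeta=z^{k-1}\big(1+a_1z^{-q}+a_2z^{-2q}+\cdots\big)\,dz\, .$$
There is no residue at infinity, because $0<|k|<q$. Hence $\zeta$ has a primitive $z^k(1+o(1))/k$ near infinity, and there is a coordinate $w''$, with $e^{w''}\sim z$, such that $\zeta=e^{kw''}dw''$ for $\operatorname{Re}w''\geq T$.

Let $D\subset\C$ be the disc bounded by the curve $\operatorname{Re}w''=T+1$. We remove the region $t<t_1-2$ from the end. We glue in its place $D\times\R/2\pi\Z$, by the identification $w'=w''+t_1-T-2$ of the collar $T\leq \operatorname{Re}w''\leq T+1$ with $t_1-2\leq t\leq t_1-1$. We then delete the circles lying over the zeros and the poles of $\zeta$. The form \eqref{outer} extends to the new piece as
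$$\theta=C\,e^{i(n+1)\varphi}\,\zeta\, ,\qquad C=e^{k(t_1-T-2)}\, .$$
There $d\theta=i(n+1)\,d\varphi\wedge\theta$, so $\theta$ is flat and $S'=(n+1)\,Id$.

\begin{lm}\label{ends}
After a modification of $\theta$ near the zeros of $\zeta$, which keeps it flat and $\delta$-positive, the $2q+1$ new ends have coordinates in which they are admissible. Filling them gives the same result as filling the original end.
\end{lm}

\begin{proof}
At a zero of $\zeta$ there is a local holomorphic coordinate $e^w$ with $C\zeta=e^{nw}dw$, so that $\theta=\theta_{n,n+1,0}$. We apply \eqref{change} with $p=-1$, and get $\theta=\theta_{n,1,1}$. Choose $b$ with $0<b<1/n$. By remark \ref{twist} we can change $s$ from $1$ to $-b$ as $t$ decreases. The end is then admissible, with $g=1$.

At a pole $z_*$, put $y=z-z_*=e^w$. Then $\theta=g(y)\,\theta_{-n,n+1,0}$, where $g$ is holomorphic and $g(0)\neq0$. We apply \eqref{change} with $p=1$, and get $\theta=g(y)\,\theta_{-n,1,-1}$, with $y=e^{w+i\varphi}$ in the new coordinate. This end is admissible, with $b=1$.

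It remains to identify the filled piece $V$. Let $f$ be the class of the circles $z=const$ in $D\times\R/2\pi\Z$, oriented by $d\varphi$. Let $\nu_a$ be a small positive loop in a page around the zero or pole $a$. The filling at $a$ kills $f-\nu_a$ if $a$ is a zero, and $f+\nu_a$ if $a$ is a pole. These curves meet $f$ once on the boundary torus. So the fibration by the circles $z=const$ extends without singular fibre, and $V$ is a circle bundle over a disc, that is, a solid torus. In $H_1(V,\Z)$,
\begin{equation}\label{fibre}
[\partial D]=\sum_a\nu_a=(q+1)f-qf=f\, .
\end{equation}
The meridian of $V$ is therefore the primitive class $f-[\partial D]$ of $\partial V$. A circle $w=const$ of the original end is given by $w'=const-i\varphi$, and its class is also $f-[\partial D]$.
\end{proof}

Doing this for $j=1,\dots,l,\infty$ proves proposition \ref{flat}. We call the ends at the poles of $\zeta$ the polar ends.

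\section{Extension across the binding}

We keep $U$, $\varphi$ and $\theta$ as in proposition \ref{flat}, and put $\Omega=\frac i2\theta\wedge\bar\theta$.

\subsection{The caps}
On an admissible end we have $\beta=dv+b\,d\varphi$ and $\Omega=|g|^2e^{2kt}\,dt\wedge\beta$. We fill the end by using the coordinates
$$x=e^{t/b+i\varphi}\in\C\, ,\qquad v\in\R/2\pi\Z\, ,$$
and adding the circle $x=0$.

\begin{lm}\label{cap}
Let $\psi(t)$ be a real function with $\psi''<0$, and put
$$\theta_\psi=e^\psi\theta\, ,\qquad \alpha_\psi=d\varphi-\frac{\psi'}{c}\,\beta\, .$$
Then $(\theta_\psi,\alpha_\psi)$ is a closed coframe with $S=\diag(c,c,K)$ and $K>0$. Its $2$-forms are
$$\gamma_1+i\gamma_2=\frac1c\,d(e^\psi\theta)\, ,\qquad\gamma_3=e^{2\psi}\Omega\, .$$
If
\begin{equation}\label{core}
\psi'=\frac cb-e^{2t/b}\qquad\text{for }t\ll0\, ,
\end{equation}
then the coframe extends smoothly across $x=0$, and $K>0$ there as well.
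\end{lm}

\begin{proof}
Since $\theta$ is a multiple of $dt+i\beta$, we have $dt\wedge\theta=-i\beta\wedge\theta$. Hence
$$d\theta_\psi=(\psi'dt+ic\,d\varphi)\wedge\theta_\psi=ic\,\alpha_\psi\wedge\theta_\psi\, ,\qquad d\alpha_\psi=-\frac{\psi''}{c}\,dt\wedge\beta\, .$$
Moreover $\Omega\wedge\alpha_\psi=\Omega\wedge d\varphi>0$. The first assertions follow from \eqref{sasaki}.

Under \eqref{core}, we have $\psi=ct/b+C_0-b|x|^2/2$ near $x=0$, for a constant $C_0$. Using $k-1/b=-c/b$, one finds
\begin{align*}
\theta_\psi&=g\,e^{C_0-b|x|^2/2}\,e^{ikv}\,(b\,dx+ix\,dv)\, ,\\
\alpha_\psi&=-\frac{dv}{b}+\frac{|x|^2}{c}\,(dv+b\,d\varphi)\, .
\end{align*}
The form $|x|^2d\varphi$ is smooth. The function $g$ is constant or is a function of $y=xe^{iv}$, so it is smooth too. At $x=0$, the form $\theta_\psi$ is a nonzero multiple of $dx$ and $\alpha_\psi=-dv/b$, so we still have a coframe. At these points $d\alpha_\psi=\frac{2b}{c}\cdot\frac i2\,dx\wedge d\bar x$, which is a positive multiple of $\gamma_3$.
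\end{proof}

\subsection{A superharmonic function}
On each end, choose $t_0$ such that $\{t\leq t_0+1\}$ is admissible. Let $M\subset U$ be the compact manifold obtained by removing the regions $t<t_0$. It is fibred by compact connected Riemann surfaces with boundary.

\begin{lm}\label{super}
There is a smooth function $h$ on $M$ which is strictly superharmonic on each page and which, near each boundary torus, is a function of $t$ with $h'>0$ and $h''<0$.
\end{lm}

\begin{proof}
On each page solve $\Delta h_0=-1$ for the metric $|\theta|^2$, with $h_0=0$ on the boundary. The solution depends smoothly on $\varphi$. On each collar $t_0\leq t\leq t_0+1$, the function
$$h_1=B\,(1-e^{t_0-t})-1\, ,\qquad B>0\, ,$$
is strictly superharmonic on the pages. We have $h_1<h_0$ at $t=t_0$, and $h_1>h_0$ at $t=t_0+1$ if $B$ is large. Take for $h$ a regularized minimum of $h_0$ and $h_1$ on the collars, and $h_0$ elsewhere.
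\end{proof}

\subsection{The perturbation}
We perturb the $2$-forms rather than the coframe, so that closedness is automatic.

\begin{prop}\label{convex}
The manifold $Y$ carries a mean convex closed coframe such that the ratio of the eigenvalues of $S'$ is less than $1+\delta$.
\end{prop}

\begin{proof}
Near each boundary torus, choose a cut-off function $\chi_0(t)$ which is equal to $1$ near $t_0$ and is supported in the region where $h$ depends only on $t$. Put $f_\varepsilon=1+\chi_0\big((1+c\varepsilon h)^2-1\big)$ there, and $f_\varepsilon=1$ on the rest of $M$. Define
$$\Gamma_\varepsilon=i\,d\varphi\wedge\theta+\varepsilon\,d(h\theta)\, ,\qquad\Omega_\varepsilon=f_\varepsilon\,\Omega\, .$$
These forms are closed, because $\theta$ is flat and $dt\wedge\Omega=0$ on the ends. For small $\varepsilon$ there is a unique closed coframe $(\theta_\varepsilon,\alpha_\varepsilon)$ on $M$ with
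$$i\,\alpha_\varepsilon\wedge\theta_\varepsilon=\Gamma_\varepsilon\, ,\qquad\tfrac i2\,\theta_\varepsilon\wedge\bar\theta_\varepsilon=\Omega_\varepsilon\, .$$
It depends smoothly on $\varepsilon$, and it is $(\theta,d\varphi)$ for $\varepsilon=0$.

Write $\alpha_\varepsilon=d\varphi+\varepsilon a+O(\varepsilon^2)$. We differentiate the first equation at $\varepsilon=0$ and restrict it to a page. Since $d\varphi$ and $d\theta$ vanish on the page, this gives $i\,a\wedge\theta=dh\wedge\theta$, that is, $i\,a^{0,1}=\bar\partial h$. As $a$ is real, we get on each page
$$a=i(\partial h-\bar\partial h)\, ,\qquad da=-2i\,\partial\bar\partial h>0\, .$$
It follows that
$$\alpha_\varepsilon\wedge d\alpha_\varepsilon=\varepsilon\,d\varphi\wedge da+O(\varepsilon^2)\, ,\qquad\text{with }d\varphi\wedge da>0\, .$$
Since $M$ is compact, there is a constant $C_1>0$ such that, for small $\varepsilon>0$, the matrix $S$ of the perturbed coframe satisfies
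$$S_{33}\geq C_1\varepsilon\, ,\qquad S_{13},\,S_{23}=O(\varepsilon)\, ,\qquad S'=S'(\theta)+O(\varepsilon)\, .$$
The block $S'(\theta)$ is positive definite, and the Schur complement of $S'$ is at least $C_1\varepsilon-O(\varepsilon^2)$. So $S$ is positive definite for small $\varepsilon>0$, and the ratio of the eigenvalues of $S'$ stays less than $1+\delta$.

Near a boundary torus, put $\psi=\log(1+c\varepsilon h)$. There
$$\Gamma_\varepsilon=\frac1c\,d(e^\psi\theta)\, ,\qquad\Omega_\varepsilon=e^{2\psi}\Omega\, ,$$
so by uniqueness our coframe is the coframe $(\theta_\psi,\alpha_\psi)$ of lemma \ref{cap}. We have $\psi''<0$, and $\psi'(t_0)=O(\varepsilon)$. We fix $\varepsilon$ so small that $\psi'(t_0)<c/b$ on all the ends, and $\psi'(t_0)<1$ on the polar ends. Then $\psi$ can be extended to all $t\leq t_0$ as a function with $\psi''<0$ which satisfies \eqref{core}. Lemma \ref{cap} extends the coframe to the whole of $Y$.
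\end{proof}

\section{Proofs of the main results}

\subsection{Exactness}
We first show that the $\gamma_i$ can be made exact.

\begin{lm}\label{exact1}
For the coframe of proposition \ref{convex}, the forms $\gamma_1$ and $\gamma_2$ are exact.
\end{lm}

\begin{proof}
On $U$ we have $\gamma_1+i\gamma_2=i\,d\varphi\wedge\theta+d(H\theta)$, where $H=\varepsilon h$ on $M$ and $H=(e^\psi-1)/c$ on the caps. It is enough to find a primitive $\tau$ of $i\,d\varphi\wedge\theta$ on $U$ which is equal to $\theta/c$ on the caps. Indeed $\tau+H\theta$ is then equal to $\theta_\psi/c$ on the caps, and is smooth on $Y$.

There are three kinds of local primitives:
\begin{itemize}
\item $\tau_0=-ie^{iN\varphi}u\,d\varphi$, on the part of $U_0$ which was not modified in \ref{cable};
\item $\tau_1=-\frac ik\,e^{kw+im\varphi}d\varphi$, on each collar where $\theta=\theta_{k,m,s}$ and $s$ varies (there $k\neq0$);
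\item $\tau_2=\theta/c$, on the remaining regions, where $d\theta=ic\,d\varphi\wedge\theta$ with $c$ constant.
\end{itemize}
These regions overlap along collars on which $\theta=\theta_{k,m,s}$ with $s$ constant. On the overlaps,
$$\tau_0-\tau_1=-ie^{iN\varphi}u_j(\varphi)\,d\varphi\, ,\qquad\tau_2-\tau_1=\frac1{kc}\,d\big(e^{kw+im\varphi}\big)\, .$$
The first difference is exact by \eqref{Nlarge}. So the local primitives can be patched with cut-off functions.
\end{proof}

\begin{lm}\label{exact2}
The functions $\psi$ on the polar ends can be chosen so that $\gamma_3$ is exact.
\end{lm}

\begin{proof}
Consider a polar end in the cable of index $j$. It has $k=-n$, $b=1$ and $c=n+1$. On its cap, $\gamma_3$ is the pull-back of an area form on the disc $|y|\leq e^{t_0}$, of total area
$$\mathcal A(\psi)=\int_{t\leq t_0}|g|^2\,e^{2\psi-2nt}\,dt\,dv\, .$$
The allowed extensions $\psi$ form a convex set, and $\mathcal A$ is continuous on segments. As $\psi'(t_0)<n$, we can keep $\psi'<n$ on an arbitrarily long interval, so $\mathcal A$ is unbounded. Thus we can increase $\mathcal A$ by any amount $\mathcal A_j\geq0$.

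This changes $\gamma_3$ by the pull-back of a compactly supported form of integral $\mathcal A_j$ on the disc. So it adds to $[\gamma_3]$ the Poincar\'e dual of $\mathcal A_jf$, where $f$ is the class of a circle $y=const$. By \eqref{fibre}, $f=\mu_j$ in $H_1(Y,\R)$. The classes $\mu_1,\dots,\mu_l,\mu_\infty$ span $H_1(Y,\R)$, and their sum is zero by \eqref{sum}. Hence every class is a combination of them with nonnegative coefficients. Using one polar end in each cable, we can cancel $[\gamma_3]$.
\end{proof}

Lemma \ref{exact1} holds for any choice of the extensions, so all three forms are now exact.

\subsection{Spin structures}

\begin{lm}\label{spin}
Every spin structure on $Y$ is obtained from some solution $(e_j)$ of \eqref{char}.
\end{lm}

\begin{proof}
Take the loops $\mu_j$ in the page $\varphi=0$, outside the regions modified in \ref{cable}. Along $\mu_j$, our coframe is homotopic to
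$$\Big(\prod_i(z-z_i)^{e_i}\,dz\, ,\ d\varphi\Big)\, .$$
For two solutions $e$ and $e'$, the coframes thus differ along $\mu_j$ by a loop of rotations about a fixed axis, of degree $e_j-e_j'$. If $e_j\neq e_j'$, this loop is nontrivial in $\pi_1(SO(3))$. So different solutions give different spin structures. The number of solutions is the order of the kernel of $(\ell_{ij})$ modulo $2$. This is the order of $H^1(Y,\Z/2)$, which is the number of spin structures.
\end{proof}

\subsection{Proof of theorem \ref{main}}
By proposition \ref{convex} and the three lemmas above, $Y$ has a mean convex closed coframe $(\theta,\alpha)$ in the given spin structure, with exact $\gamma_i$, such that the eigenvalues $s_2\leq s_3$ of $S'$ satisfy $s_3<(1+\delta)s_2$.

Replace it by $(\rho\theta,\alpha)$. The matrix $S$ stays positive definite, and tends uniformly to $\diag(S',0)$ as $\rho\to\infty$. So the principal curvatures tend uniformly to
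$$-\frac{s_3-s_2}{2}\, ,\qquad\frac{s_3-s_2}{2}\, ,\qquad\frac{s_2+s_3}{2}\, ,$$
and \eqref{pinch} holds for $\rho$ large.

Fix a real analytic metric on $Y$, and represent the classes $\kappa_i$ by harmonic forms, still denoted by $\kappa_i$. They are analytic. Write $\gamma_i=d\sigma_i$, and let $\tilde\sigma_i$ be an analytic form which is $C^2$-close to $\sigma_i$. The conditions \eqref{pinch} are open, so for small $\epsilon>0$ the triple $d\tilde\sigma_i+\epsilon\kappa_i$ defines an analytic closed coframe which satisfies them, and which is homotopic to the previous one. Dividing the triple by $\epsilon$ multiplies $S$ by $\epsilon^{1/2}$, and gives the required classes. \qed

\subsection{Proof of corollary \ref{hk}}
We use the description of anti-self-dual Einstein metrics by $SO(3)$-connections, see \cite{CJD90,Fin11}. Apply theorem \ref{main} with $\kappa_i=0$, and write $\gamma_i=d\sigma_i$ with $\sigma_i$ analytic. For a real constant $\Lambda$, put
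$$\gamma_i^\Lambda(\sigma)=d\sigma_i+\Lambda\,\sigma_j\wedge\sigma_k\, .$$
The connection $\Lambda\sigma$ on the trivial $SO(3)$-bundle has curvature $\Lambda\gamma^\Lambda$. Its exterior covariant derivative $d^\Lambda$ satisfies $d^\Lambda\gamma^\Lambda=0$. For small $|\Lambda|$, the triple $\gamma^\Lambda(\sigma)$ comes from a coframe $\eta(\sigma)$. By the Cauchy--Kowalevski theorem, the equation
$$\partial_r\sigma=\eta(\sigma)$$
has an analytic solution on some $Y\times\,]-a,a[$, with our initial value.

The forms $\omega_i=dr\wedge\eta_i+\gamma_i^\Lambda$ are an orthogonal frame, of constant length, of the selfdual forms of the metric $dr^2+\sum\eta_i^2$. In dimension $4$, the connection $\Lambda\sigma$ has curvature $\Lambda\omega$, and $d^\Lambda\omega=0$. The last equation characterizes the Levi-Civita connection of $\Lambda^2_+$. If $\Lambda=0$, the $\omega_i$ are parallel and the metric is hyperk\"ahler. If $\Lambda\neq0$, the curvature of $\Lambda^2_+$ is a constant multiple of the identity. The metric is then anti-self-dual and Einstein, and its scalar curvature is a fixed nonzero multiple of $\Lambda$. Both signs occur.

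Define $S^\Lambda$ on $Y$ by $d^\Lambda\eta=S^\Lambda\gamma^\Lambda$. It is symmetric since $d^\Lambda\gamma^\Lambda=0$, and it tends to $S$ as $\Lambda\to0$. If $\partial_r\eta=A\eta$, then $\partial_r\gamma^\Lambda=((\tr A)\,Id-{}^tA)\,\gamma^\Lambda$. On the other hand $\partial_r\gamma^\Lambda=d^\Lambda\eta$. So $A=\frac12(\tr S^\Lambda)\,Id-S^\Lambda$. This matrix is symmetric and is the shape operator of $Y\times\{0\}$. It satisfies \eqref{pinch} for small $|\Lambda|$. \qed

\subsection{Proof of corollary \ref{nofill}}
Let $Y$ be the Poincar\'e homology sphere, oriented as the boundary of the positive definite $E_8$ plumbing. Lisca \cite{Lis98} proved that no positive contact structure on $Y$ has a weak symplectic filling. Take a mean convex coframe on $Y$. The plane field $\ker\eta_3$ is a positive contact structure, and both $d\eta_3$ and $\gamma_3$ are positive on it. If $\gamma$ extended to a hypersymplectic structure on a compact manifold $X$ with oriented boundary $Y$, then $(X,\omega_3)$ would be a weak filling of $\ker\eta_3$. \qed

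\subsection{Concluding remarks}
The metrics of corollary \ref{hk} are defined only near $Y$, and corollary \ref{nofill} shows that in general they cannot be continued to a compact filling on the convex side. We do not determine which mean convex coframes can be filled, so the boundary problem of \cite{Don18b} itself is not solved here.

We also control the homotopy class of the coframe only up to the spin structure. The remaining invariant is an integer, and it would be interesting to know whether it can be prescribed as well.

\end{document}
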